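# Mean field frozen percolation: fluctuations and fire sizes in the whole self-organized critical regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ráth proved a law of large numbers for mean field frozen percolation with lightning rate $1/N\ll\mu\ll1$. We determine the fluctuations after gelation throughout this range. The frozen mass converges locally to one of three stationary Markov processes, according as $N\mu^3$ tends to infinity, a positive constant, or zero. All three have the same Gaussian marginal. We deduce Ráth's conjecture on the sizes of frozen components, with explicit limit laws and sharp constants.

## 1. Introduction

### The model

Fix masses $v_1(0),\dots,v_K(0)\ge0$, not all zero, and a continuous function $\lambda:[0,\infty)\to(0,\infty)$. The initial graph has components of size at most $K$, with $Nv_k(0)+O(\sqrt N)$ vertices in components of size $k$. Each pair of vertices is joined at rate $1/N$. Each vertex is struck at rate $\mu\lambda(t)$, and its component is then deleted. We call this a *fire*. Throughout,
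$$1/N\ll\mu=\mu_N\ll1 .$$

Let $Nv_k^N(t)$ be the number of vertices in components of size $k$, and put $m_p^N=\sum_kk^pv_k^N$. Let $N\Phi_N(t)$ be the number of deleted vertices, and let $C_{\max}(t)$ be the largest component size.

Put $\sigma_p(\ell)=\sum_kk^{p-1}v_k(0)e^{-k\ell}$. The gelation time is $T_g=1/\sigma_2(0)$. For $t\ge T_g$, define $\ell_t$ by $t\sigma_2(\ell_t)=1$, and set
$$\Phi(t)=\sigma_1(0)-\sigma_1(\ell_t),\qquad \varphi(t)=\Phi'(t)=\sigma_2(\ell_t)^3/\sigma_3(\ell_t).$$
Let $g$ be the inverse function of $\Phi$. We centre $\Phi_N$ at the solution of
$$\bar\Phi_N'=\frac{\mu\lambda}{r},\qquad r(t)=g(\bar\Phi_N(t))-t,\qquad\bar\Phi_N(0)=0. \tag{1}$$
This is the subcritical control equation of [R]. Lemma 7 shows that $\bar\Phi_N(t)-\Phi(t)\sim\mu\lambda(t)$ for $t>T_g$.

### Previous results

Ráth [R, Theorem 1.2] proved that $v_k^N(t)$ converges to the solution $v_k(t)$ of Smoluchowski's equation, and that $\Phi_N\to\Phi$. For $\mu=N^{-\alpha}$, his Conjecture 1.1 predicts that typical frozen components and the largest component have size $N^{\beta(\alpha)}$, where $\beta(\alpha)=\min\{2\alpha,(1+\alpha)/2\}$. He supported this with Gamma and size-biased Rayleigh laws, obtained as iterated limits in which $N\to\infty$ first.

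Yeo [Y] proved a law of large numbers for inhomogeneous initial graphs. Martin and Ráth [MR] treated $\mu\asymp N^{-1/3}$ over times of order $N^{-1/3}$, starting from a near-critical Erdős–Rényi graph. They also announced a stationary limit at later times.

The strongest fluctuation result I know is due to Ráth, Szőke and Yeo [RSY]. They assume an empty initial graph, constant $\lambda$, and
$$(\log N)^{4/3}N^{-1/3}\ll\mu\ll1.$$
They prove an Ornstein–Uhlenbeck limit, and a Lévy limit on a finer scale. They conjecture that the logarithm can be removed, that a stationary jump process appears when $\mu\asymp N^{-1/3}$, and that sub- and supercritical periods alternate when $\mu\ll N^{-1/3}$.

We prove Conjecture 1.1 of [R] in full. We also prove these three conjectures of [RSY] at every fixed $t>T_g$, for the general initial data and rates above. Times tending to $T_g$, which [RSY] also consider, are not treated here.

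### New results

There are three regimes, each with a size scale $L=L_N(t)$ and a time scale $h=h_N(t)$. Here $\lambda=\lambda(t)$ and $\varphi=\varphi(t)$.

| Regime | $L$ | $h$ |
|---|---|---|
| I: $N\mu^3\to\infty$ | $2\varphi/(\lambda\mu)^2$ | $\lambda\mu/\varphi$ |
| II: $N\mu^3\to$ a positive constant | $(\varphi N^2)^{1/3}$ | $(\varphi^2N)^{-1/3}$ |
| III: $N\mu^3\to0$ | $2\sqrt{N\varphi/(\lambda\mu)}$ | $(2\varphi\lambda N\mu)^{-1/2}$ |

In regime II, put $\kappa=\lim\lambda\mu(N/\varphi)^{1/3}$ and $v(z)=z/\sqrt{2\kappa}-\kappa$. Let $\Psi$ be the moment generating function of the area under a standard Brownian excursion, and define
$$n(v,y)=\frac{\Psi(y^{3/2})}{\sqrt{2\pi}\,y^{3/2}}\exp\Big(-\frac{y^3}{24}-\frac y2\Big(v-\frac y2\Big)^2\Big),\qquad y>0.$$
Let $\xi(v)=(\xi_1(v),\xi_2(v),\dots)$ be the ordered lengths of the excursions of $B_s+vs-s^2/2$ above its running minimum, where $B$ is Brownian motion. Let $\mathcal Z$ be an independent standard normal variable.

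**Theorem 1 (fluctuations).** Fix $t>T_g$. In each regime, the process
$$U_N(s)=\sqrt{2\lambda(t)N\mu/\varphi(t)}\;\big(\bar\Phi_N-\Phi_N\big)(t+hs)$$
converges in law in $D[-S,S]$, for every $S$, to the stationary Markov process with generator
$$
\mathcal Lf(z)=\begin{cases}
f''(z)-zf'(z)&\text{(I)},\\[2pt]
\sqrt{2\kappa}\,f'(z)+\kappa\int_0^\infty\big[f(z-\sqrt{2\kappa}\,y)-f(z)\big]\,n(v(z),y)\,dy&\text{(II)},\\[2pt]
f'(z)+z_+\,[f(-z)-f(z)]&\text{(III)}.
\end{cases}
$$
In all three cases the stationary law is standard normal. For every sequence $1/N\ll\mu\ll1$,
$$\sqrt{N\mu}\,\big(\Phi_N(t)-\bar\Phi_N(t)\big)\Rightarrow\sqrt{\frac{\varphi(t)}{2\lambda(t)}}\;\mathcal Z, \tag{2}$$
with convergence of all moments. These variables are asymptotically independent at distinct times $t$.

Define $\Gamma_t$ to be the measure on $(0,\infty)$ with density
$$
\begin{cases}
(\pi y)^{-1/2}e^{-y}&\text{(I)},\\[3pt]
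\dfrac{\kappa^{3/2}\,\Psi(y^{3/2})}{\sqrt{\pi y(y+2\kappa)}}\exp\Big(-\dfrac{y^3}{24}-\dfrac{\kappa y^2}4-\dfrac{\kappa^2y}2\Big)&\text{(II)},\\[8pt]
4\pi^{-1/2}y^2e^{-y^2}&\text{(III)}.
\end{cases}
$$

**Theorem 2 (component sizes).** In each regime, $\Gamma_t$ is a probability measure and the following hold.

(a) Let $T_g<t_1<t_2$ and let $H$ be bounded and continuous. Summing over fires, with time $t\in[t_1,t_2]$ and deleted component $\mathcal C$,
$$\frac1N\sum|\mathcal C|\,H\Big(t,\frac{|\mathcal C|}{L_N(t)}\Big)\longrightarrow\int_{t_1}^{t_2}\varphi(t)\int H(t,y)\,\Gamma_t(dy)\,dt\quad\text{in probability.}$$

(b) For $t>T_g$ and every integer $p\ge1$,
$$\mathbb E\,m_p^N(t)\sim\frac{\varphi}{\lambda\mu}\,L^{p-1}\int y^{p-1}\,\Gamma_t(dy).$$

(c) For $t>T_g$, in law and with convergence of expectations,
$$\frac{C_{\max}(t)}{L\log(N\mu^3)}\to1\ \ \text{(I)},\qquad\frac{C_{\max}(t)}L\to\xi_1(v(\mathcal Z))\ \ \text{(II)},\qquad\frac{C_{\max}(t)}L\to\frac{\mathcal Z_+}{\sqrt2}\ \ \text{(III)}.$$

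**Corollary.** Conjecture 1.1 of [R] holds for every $\alpha\in(0,1)$.

*Proof.* For $\mu=N^{-\alpha}$ we have $L_N(t)=c(t)N^{\beta(\alpha)}$, with $c$ positive and continuous. By (b) and (c), the growth exponents of $\mathbb Em_1^N$, $\mathbb Em_2^N/\mathbb Em_1^N$ and $\mathbb EC_{\max}$ are $\alpha$, $\beta(\alpha)$ and $\beta(\alpha)$. Of the mass frozen during $[t_1,t_2]$, the fraction in components of size at most $xN^{\beta(\alpha)}$ converges in probability, by (a), to
$$F(x)=\frac1{\Phi(t_2)-\Phi(t_1)}\int_{t_1}^{t_2}\varphi(t)\,\Gamma_t\big((0,x/c(t)]\big)\,dt .$$
This is a non-defective distribution function with values in $(0,1)$. These are the assertions of the conjecture. ∎

We also obtain the error term in Ráth's law of large numbers.

**Theorem 3 (small components).** For fixed $k$ and $t>T_g$,
$$v_k^N(t)-v_k(t)=-(1+o_{\mathbb P}(1))\frac{kv_k(t)}{2\varphi(t)}\big(\Phi_N(t)-\Phi(t)\big)^2+O_{\mathbb P}(N^{-1/2}).$$
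In particular, if $1/N\ll\mu\ll N^{-1/2}$, then
$$N\mu\,(v_k^N(t)-v_k(t))\Rightarrow-\frac{kv_k(t)}{4\lambda(t)}\,\mathcal Z^2 .$$

**Method.** Given the surviving vertices, the graph is a multiplicative random graph. Section 2 estimates such graphs using an exponential martingale. Section 3 turns these estimates into moment bounds for $\Phi_N$ with no logarithmic loss. Section 4 shows that each limiting generator has only one tight evolution defined for all times, and that its marginals are Gaussian. Sections 5 and 6 combine these facts.

**Conventions.** We fix a horizon $T$ beyond all times considered, and take $N$ large. Constants $c,C>0$ may change from line to line and never depend on $N$. We write
$$\delta=(N\mu)^{-1/2},\qquad\text{so that}\qquad \frac1{N\delta}=\mu\delta,\quad\frac\mu\delta=\sqrt{N\mu^3},\quad N^{-1/2}\ll\delta\ll1 .$$

## 2. Multiplicative random graphs

Let $X$ be a finite set of *blocks* with sizes $k_i\in\{1,\dots,K\}$. In the graph $G(X,t)$, blocks $i,j$ are joined independently with probability $1-e^{-tk_ik_j/N}$. The size of a component is the sum of its block sizes. Put
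$$s_p=\frac1N\sum_{i\in X}k_i^p,\qquad w=t-\frac1{s_2},\qquad\epsilon=s_2w,\qquad\varphi_X=\frac{s_2^3}{s_3}.$$
In this section $c\le s_2\le C$ and $0\le t\le C$. Define a measure $\nu$ on component sizes $\tau$ by
$$\nu[f(\tau)]=\frac1N\,\mathbb E\sum_{\mathcal C}|\mathcal C|f(|\mathcal C|)=\frac1N\sum_{i\in X}k_i\,\mathbb Ef(|\mathcal C(i)|).$$

We use two published results.

* **Aldous [A, Proposition 4].** Join vertices of masses $x_i$ independently with probabilities $1-e^{-qx_ix_j}$. Suppose that $\sum x_i^3/(\sum x_i^2)^3\to1$, $\ q-1/\sum x_i^2\to v$ and $\max x_i/\sum x_i^2\to0$. Then the ordered component masses converge in law in $\ell^2$ to $\xi(v)$.
* **Janson and Spencer [JS, §§3–4].** The point process $\xi(v)$ has intensity $n(v,y)/y$. Moreover $\Psi(x)\sim\frac12x^2e^{x^2/24}$ as $x\to\infty$, and
$$\int_0^\infty\big(n(v,y)-n(v',y)\big)\,dy=v-v'. \tag{3}$$

### Exploration

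We use the breadth-first walk of [A], in the form found in [L, MR]. Take independent exponential variables $e_j$ of rates $tk_j/N$. Then $|\mathcal C(i)|$ has the law of the first zero $\tau$ of
$$Q_u=k_i-u+\sum_{j\ne i}k_j\mathbf 1\{e_j\le u\}.$$
For $u<\tau$, the mass found by time $u$, including block $i$, lies in $[u,\tau]$. Jointly, the component sizes have the law of the excursion lengths of
$$Y_u=-u+\sum_{j\in X}k_j\mathbf 1\{e_j\le u\}$$
above its running minimum.

For bounded $\theta$, let
$$\psi(\theta)=\frac tN\sum_{j\in X}k_j(e^{\theta k_j}-1)-\theta=\epsilon\theta+\tfrac12ts_3\theta^2+O(|\theta|^3).$$
Define $\psi_u$ in the same way, summing only over blocks not found by time $u$. Then $\exp(\theta Q_u-\int_0^u\psi_s(\theta)ds)$ is a martingale. Since $\tau$ is bounded,
$$\mathbb E\exp\Big(-\int_0^\tau\psi_u(\theta)\,du\Big)=e^{\theta k_i}. \tag{4}$$
For $\theta>0$ and $u<\tau$, the bounds on the mass found give
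$$\psi_u(\theta)\le\psi(\theta)-\frac{t\theta u}N,\qquad0\le\psi_u(-\theta)-\psi(-\theta)\le\frac{C\theta\tau}N. \tag{5}$$

**Lemma 4.**

(a) If $w<0$, then $\nu[\tau e^{cw^2\tau}]\le C/|w|$ and $0\le 1/|w|-\nu[\tau]\le C/(Nw^4)$.

(b) If $\max(w,N^{-1/3})\le a=O(1)$ and $0\le b\le a^2$, then $\nu[\tau e^{b\tau}]\le CNa^2e^{CNab}$. In particular, $\nu[\tau^{p+1}]\le C_pNa^2(Na)^p$ for $p\ge0$.

(c) If $w>0$, then $\nu(\tau>cNw)\ge cw$.

*Proof.* (a) Take $\theta$ to be a small multiple of $|w|$, so that $\psi(\theta)\le-2cw^2$. By (4) and (5), $\mathbb E[e^{2cw^2\tau}-1]\le C|w|$. The inequality $e^{2x}-1\ge2xe^x$ for $x\ge0$ gives the first bound.

Differentiating (4) at zero gives $k_i=-\mathbb E\int_0^\tau\psi_u'(0)du$, where $|\epsilon|\le-\psi_u'(0)\le|\epsilon|+C\tau/N$. Hence
$$|\epsilon|\,\nu[\tau]\le s_2\le|\epsilon|\,\nu[\tau]+C\nu[\tau^2]/N .$$
The first bound gives $\nu[\tau^2]\le C|w|^{-3}$, which finishes (a).

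(b) Components grow with $t$, so we may assume $w=a$, and hence $t\ge c$. We may also assume $b>0$.

First take $\theta=4\epsilon$. Since $1-e^{-\theta k}\le k\theta/(1+\theta/2)$, we have $\psi_u(-\theta)\ge\theta^2/(4+2\theta)\ge c\theta^2$. Dynkin's formula for $e^{-\theta Q}$ gives
$$\mathbb E\int_0^\tau e^{-\theta Q_u}du\le C/\theta,\qquad\mathbb E\big[1-e^{-\theta Q_{u\wedge\tau}}\big]\le K\theta .$$
Integrate the second bound over $u\le m$ and add the first. With $m=ANa$ for a constant $A$, this yields
$$\mathbb E[\tau\wedge m]\le C/a+Cam\le C_ANa^2 .$$

Now take $\theta=b/a\le a$. By (5), the exponent $x$ in (4) satisfies
$$x\ge b\tau\big(t\tau/(2Na)-C\big).$$
So $e^x-1\ge-Cb\tau$ always, and $x\ge2b\tau$ on $\{\tau>m\}$ if $A$ is large. Therefore (4) gives
$$2b\,\mathbb E[\tau e^{b\tau};\tau>m]\le Cb/a+Cb\,\mathbb E[\tau\wedge m].$$
Also $\mathbb E[\tau e^{b\tau};\tau\le m]\le e^{bm}\mathbb E[\tau\wedge m]$. This proves the first claim. For the second, take $b=1/(Na)$.

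(c) Take $\theta$ to be a small multiple of $w$, so that $\psi(-\theta)\le-\epsilon\theta/2$. On $\{\tau\le cNw\}$, (5) gives $\psi_u(-\theta)\le0$ for all $u<\tau$. By (4), $\mathbb P(\tau\le cNw)\le e^{-\theta}$. ∎

**Lemma 5.** Consider a sequence of graphs $G(X,t)$ with $w\to0$ and $\varphi_X\to\varphi$. Below, measures converge weakly on $[0,\infty)$.

(i) If $Nw^3\to-\infty$ and $\Lambda\sim2/(\varphi w^2)$, then
$$|w|\,\nu[\tau;\tau/\Lambda\in dy]\to(\pi y)^{-1/2}e^{-y}dy,$$
and $C_{\max}/(\Lambda\log(N|w|^3))\to1$ in probability.

(ii) If $w(\varphi^2N)^{1/3}\to v$ and $\Lambda\sim(\varphi N^2)^{1/3}$, then
$$N\Lambda^{-2}\,\nu[\tau;\tau/\Lambda\in dy]\to y\,n(v,y)\,dy,$$
and $C_{\max}/\Lambda\Rightarrow\xi_1(v)$.

(iii) If $Nw^3\to\infty$ and $\Lambda\sim2\varphi Nw$, then $N\Lambda^{-2}\nu[\tau;\tau/\Lambda\in dy]$ tends to the unit mass at $1$, and $C_{\max}/\Lambda\to1$ in probability.

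*Proof.* Write $y_{\mathcal C}=|\mathcal C|/\Lambda$. For fixed real $x$, put $\theta=x\varphi|w|/s_2$. Then
$$b:=\psi(-\theta)=\tfrac12\varphi w^2\big(x^2-2x\operatorname{sgn}w+o(1)\big). \tag{6}$$
If $x>0$ and $b\ge0$, then (4) and (5) give
$$0\le\frac1N\sum_ik_i(1-e^{-\theta k_i})-\nu[1-e^{-b\tau}]\le\frac{C\theta\,\nu[\tau^2]}N, \tag{7}$$
where $N^{-1}\sum_ik_i(1-e^{-\theta k_i})\sim x\varphi|w|$.

(i) Put $M=N|w|^3$. By Lemma 4(a), the measures are bounded and tight, and $\nu[\tau^2]/N=O(1/M)$. By (6) and (7), every limit point $m$ satisfies
$$\int\frac{1-e^{-qy}}y\,m(dy)=2(\sqrt{1+q}-1),\qquad q>0 .$$
Differentiating shows that $m$ has Laplace transform $(1+q)^{-1/2}$, which identifies it.

Taking $x=-1$ in (6) and using (4) and (5), we get $\nu[e^{b'\tau}-1]\le C|w|$ for some $b'\sim1/\Lambda$. So for $y\ge1$,
$$\mathbb P(C_{\max}>y\Lambda)\le\frac N\Lambda\,\nu(\tau>y\Lambda)\le CMe^{-b'\Lambda y}.$$
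This is the upper bound on $C_{\max}$.

For the lower bound, run $Y$ up to time $u_*=N|w|/\log M$. Call $u\le u_*$ *good* if the mass found by time $u$ is at most $u_*\sqrt{\log M}=o(N|w|)$. By Markov's inequality, all $u\le u_*$ are good with probability tending to one.

Condition on any past for which $u$ is good. Over the next $O(\Lambda)$ time units, $Y$ has drift $(1+o_{\mathbb P}(1))\epsilon$, variance rate $ts_3+o_{\mathbb P}(1)$, and bounded jumps. The martingale central limit theorem gives, uniformly over such pasts,
$$\big((Y_{u+\Lambda s}-Y_u)/(|\epsilon|\Lambda)\big)_{s\ge0}\Rightarrow\big(B_s/\sqrt2-s\big)_{s\ge0}.$$
By the Cameron–Martin formula, the limit stays above $-1$ on $[0,R]$ and ends above $1$ with probability $e^{-(1+o(1))R}$ as $R\to\infty$.

Fix $\zeta\in(0,1)$ and then a large $R$. Cut $[0,u_*]$ into intervals of length $R\Lambda$. Call an interval successful if the rescaled walk behaves as just described, or if its starting time is not good. Given the past, each interval succeeds with probability at least $e^{-(1+\zeta)R}$.

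Let $j=\lfloor(1-\zeta)R^{-1}\log M\rfloor$. A run of $j+1$ successes has conditional probability at least $cM^{-1+\zeta^2}$, and there is room for $cM/\log^2M$ disjoint runs. So with probability tending to one, such a run occurs and all times are good. During the last $j$ intervals of the run, $Y$ stays strictly above its value at the start of the run. Hence $C_{\max}\ge jR\Lambda$. Now let $\zeta\downarrow0$.

(ii) Aldous's theorem applies with $x_i=k_i/\Lambda$ and $q=t\Lambda^2/N$. Given one component, the rest of the graph is a copy of $G(X',t)$ with $X'\subset X$. Therefore
$$\mathbb E\Big(\sum y_{\mathcal C}^2\Big)^2\le\mathbb E\sum y_{\mathcal C}^4+\Big(\mathbb E\sum y_{\mathcal C}^2\Big)^2,$$
which is bounded by Lemma 4(b). So for bounded continuous $H$, the variables $\sum y_{\mathcal C}^2H(y_{\mathcal C})$ are uniformly integrable. Their expectations converge to $\int H(y)\,y\,n(v,y)\,dy$ by the intensity formula.

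(iii) Uniformly for $u=O(\Lambda)$, the law of large numbers gives $\sum_jk_j^2\mathbf 1\{e_j\le u\}=ts_3u+o_{\mathbb P}(\Lambda)$. So $Y$ has drift $\epsilon-t^2s_3u/N+o_{\mathbb P}(\epsilon)$. Its martingale part has variance $O(\Lambda)=o(\epsilon^2\Lambda^2)$. Thus $Y_{\Lambda s}/(\epsilon\Lambda)\to s-s^2$ locally uniformly in probability. Hence some component $\mathcal C^*$ has $y_{\mathcal C^*}\to1$ in probability.

For $x>2$, (6) gives $b\gg1/\Lambda$. Using the first inequality in (7) and letting $x\downarrow2$, we get
$$\limsup\mathbb E\sum_{\mathcal C}y_{\mathcal C}(1-e^{-qy_{\mathcal C}})\le1\qquad\text{for every }q\ge1 .$$
The component $\mathcal C^*$ contributes at least $1-e^{-q}-o(1)$. Since $q$ is arbitrary,
$$\mathbb E\sum_{\mathcal C\ne\mathcal C^*}y_{\mathcal C}(1-e^{-y_{\mathcal C}})\to0 .$$
This gives the claim on $C_{\max}$, and convergence of the measures on bounded intervals. Lemma 4(b) gives their tightness. ∎

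## 3. The surviving blocks and a moment bound

The blocks are now the components of the initial graph. Let $X_t$ be the set of blocks alive at time $t$, and let $\mathcal F_t=\sigma(X_s:s\le t)$. Put
$$\ell_N(t)=\mu\int_0^t\lambda(s)\,ds+\int_{[0,t]}s\,d\Phi_N(s).$$
Versions of part (a) below appear in [Y, Proposition 7] and [RSY]. Part (b) is a form of the rigid representation of [MR], and of Sellke's construction [S].

**Lemma 6.** (a) Given $\mathcal F_t$, the graph on the surviving blocks has law $G(X_t,t)$.

(b) The process $(X_t)$ can be realized as $X_t=\{i:E_i>\ell_N(t)\}$, where the $E_i$ are independent exponential variables of rates $k_i$.

*Proof.* (a) Construct the model from independent edge and lightning clocks. The event $X_t=X$ occurs exactly when three conditions hold:

* the process restricted to $X^c$ dies out by time $t$;
* no lightning hits $X$ by time $t$;
* no edge from $X$ to a block of $X^c$ rings before that block dies in the restricted process.

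Neither this event, nor the history $(X_s)_{s\le t}$ on it, depends on the edge clocks inside $X$. This proves (a).

(b) By (a), $(X_t)$ is a Markov chain: at rate $\mu\lambda(t)k_i$ it loses the component of $i$ in a fresh copy of $G(X_t,t)$.

Raise a level at speed $\mu\lambda(t)$. When it meets $E_i$, at time $t$, explore from $i$ using $e_j=N(E_j-E_i)/t$ for the surviving blocks $j$. Delete the blocks found and raise the level by $t\tau/N$. By lack of memory, this produces the same chain. The level at time $t$ is $\ell_N(t)$. ∎

From now on, $w$, $\nu$ and $\varphi_X$ refer to $G(X_t,t)$. The generator of the chain acts on functions of $(t,\Phi_N)$ by
$$\mathcal Af=\partial_tf+N\mu\lambda(t)\,\nu\big[f(t,\Phi_N+\tau/N)-f(t,\Phi_N)\big].$$

Define
$$D(t)=N^{-1/2}+\sum_k\Big|\frac kN\#\{i\in X_t:k_i=k\}-v_k(0)e^{-k\ell_N(t)}\Big|,$$
and put
$$D^*=\sup_tD(t),\qquad\Xi=1+D^*/\delta,\qquad\Omega_t=\Big\{\sup_{s\le t}D(s)\le N^{-2/5}\Big\}.$$
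Lemma 6(b) and the Dvoretzky–Kiefer–Wolfowitz inequality give $\mathbb P(\sqrt ND^*>x)\le Ce^{-cx^2}$. Hence $D^*/\delta\to0$ in probability, and every exponential moment of $\Xi$ is bounded. Also $\mathbb P(\Omega_T^c)\le Ce^{-cN^{1/5}}$, so $\Omega_T^c$ is negligible for quantities bounded by a power of $N$.

For $t\le T$ we have $\ell_N(t)\le C$. Moreover
$$s_p=\sigma_p(\ell_N)+O(D),\qquad\Phi_N=\sigma_1(0)-\sigma_1(\ell_N)+O(D).$$
So on $\Omega_t$, Section 2 applies, $\Phi_N$ lies in a fixed compact subset of the domain of $g$, and
$$w=t-g(\Phi_N)+O(D),\qquad\varphi_X=1/g'(\Phi_N)+O(D). \tag{8}$$

**Lemma 7.** We have $c\mu\le r\le T_g$ on $[0,T]$. Uniformly on compact subsets of $(T_g,T]$, we have $r\sim\mu\lambda/\varphi$ and $\bar\Phi_N-\Phi\sim\mu\lambda$.

*Proof.* By (1), $r(0)=T_g$ and $r'=\mu q/r-1$, where $q(t)=\lambda(t)/\varphi(t+r(t))$. While $0<r\le T_g$, we have $c\le q\le C$. The sign of $r'$ then gives the first claim.

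For fixed $\zeta\in(0,1)$, we have $r'\le-(1-\zeta)$ while $r\ge C\mu/\zeta$. So $r=O(\mu)$ after time $T_g/(1-\zeta)$. For later $t$, the function $x(s)=r(t+\mu s)/\mu$ stays in a fixed compact subset of $(0,\infty)$. On bounded $s$-intervals it solves
$$x'=\frac{\lambda(t)/\varphi(t)+o(1)}x-1 .$$
The fixed point of the limiting equation attracts compact sets uniformly, so $x(0)\to\lambda(t)/\varphi(t)$. Finally, $\bar\Phi_N(t)=\Phi(t+r(t))$. ∎

Put
$$Z=(\bar\Phi_N-\Phi_N)/\delta,\qquad x=(w+r)/\delta .$$
By (8), on $\Omega_t$,
$$x=\rho Z+O(D/\delta), \tag{9}$$
where $\rho\in[c,C]$ is a value of $g'$ between $\Phi_N$ and $\bar\Phi_N$.

**Proposition 8.** In each regime, for every $t_1>T_g$ and $p\ge1$, we have $\sup_{t\in[t_1,T]}\mathbb E|Z(t)|^p\le C_p$.

*Proof.* We use the following consequence of Dynkin's formula and Gronwall's inequality. Suppose that $V\ge0$ and $\mathcal AV\le\eta(t)(R_t-V)$ on $\Omega_t$, where $\eta\ge0$ is deterministic and $\mathbb E[R_t;\Omega_t]\le C$. Killing the chain when $\Omega_t$ fails only decreases $V$, so
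$$\mathbb E[V(t);\Omega_t]\le C+\mathbb E[V(t_0);\Omega_{t_0}]\,e^{-\int_{t_0}^t\eta}. \tag{10}$$
Since $|Z|\le C\sqrt N$, it suffices to bound an exponential moment of $|Z(t)|$ on $\Omega_t$. All pathwise estimates below are on $\Omega_t$.

**Regime I.** Here $r\ge c\mu\gg\max(\delta,N^{-1/3},D)$ and $Z(0)=0$. Put $\eta=\mu\lambda/r^2$. For fixed real $\theta$,
$$\mathcal Ae^{\theta Z}=\mu\lambda\,e^{\theta Z}\Big(\frac\theta{\delta r}+N\nu[e^{-\theta\mu\delta\tau}-1]\Big).$$
If $w\le-r/2$, then $\mu\delta=o(w^2)$. Taylor's formula and Lemma 4(a) give
$$N\nu[e^{-\theta\mu\delta\tau}-1]=-\frac\theta{\delta|w|}+O\Big(\frac{\mu\delta}{r^4}+\frac\mu{r^3}\Big).$$
Therefore
$$\mathcal Ae^{\theta Z}\le\eta\,e^{\theta Z}\Big(C_\theta-\theta x\frac r{|w|}\Big)\qquad\text{if }w\le-r/2. \tag{11}$$

*Upper tail.* Let $\theta>0$ and $A=(C_\theta+1)/\theta$. If $x\le A$, then (11) applies, and $xr/|w|\ge x$.

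If $x>A$, replace $G(X_t,t)$ by $G(X_t,\tilde t)$, where $\tilde t=1/s_2-r+A\delta<t$. This parameter is positive because $1/s_2\ge T_g-O(N^{-1/2})$. The replacement shrinks components, so it increases $\nu[e^{-\theta\mu\delta\tau}-1]$. It also changes $x$ to $A$.

In both cases,
$$\mathcal Ae^{\theta Z}\le\eta\,e^{\theta Z}\big(C_\theta-\theta(x\wedge A)\big)\le\eta\,(e^{C\Xi}-e^{\theta Z}).$$
The last step uses (9), by which $x<A$ implies $Z\le C\Xi$ and $-x\le C(Z_-+\Xi)$. By (10), $\mathbb E[e^{\theta Z};\Omega_t]$ is bounded for every $\theta>0$.

*Lower tail.* Take $\theta=-1$ and $A=2C_{-1}+2$. There are three cases.

* If $x\le-A$, then $xr/|w|\le-A/2$, so $\mathcal Ae^{-Z}\le-\eta e^{-Z}$.
* If $x>-A$ and $w\le-r/2$, then $Z\ge-C\Xi$, and (11) gives $\mathcal Ae^{-Z}\le\eta e^{C\Xi}$.
* If $w>-r/2$, then (9) gives
$$\delta Z\ge cr,\qquad w\le C\delta Z. \tag{12}$$
Lemma 4(b), with $a=C\delta Z$ and $b=\mu\delta$, gives $\mathcal Ae^{-Z}\le C\delta^{-1}Z^2e^{CZ}$. By (12), $\delta^{-1}\le C\eta Z^2$.

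Together these give $\mathcal Ae^{-Z}\le\eta\,(e^{C\Xi}+Ce^{CZ}-e^{-Z})$. Now apply (10) and the upper tail bound.

**Regimes II and III.** Here $\mu\le C\delta$ and $\delta\ge cN^{-1/3}\gg D$. On $[T_g,T]$, put $W=(\Phi-\Phi_N)/\delta$. By Lemma 7, $Z-W=O(1)$ on $[t_1,T]$. By (8), $w/\delta=\rho'W+o(1)$ with $\rho'\in[c,C]$. Also
$$\delta\,\mathcal Ae^{\theta W}=e^{\theta W}\big(\theta\varphi+\lambda\delta^{-1}\nu[e^{-\theta\mu\delta\tau}-1]\big).$$

*Upper tail.* If $W\ge A\ge1$, Lemma 4(c) gives $\nu[1-e^{-\mu\delta\tau}]\ge cA\delta$. Choosing $A$ large, we get $\delta\mathcal Ae^W\le C-e^W$ for all values of $W$. Since $W(T_g)\le0$, (10) bounds $\mathbb E[e^W;\Omega_t]$.

*Lower tail.* Let $0<\theta\le1$ and $b=\theta\mu\delta$. If $W\le-A$ with $A$ large, Lemma 4(a) gives
$$\lambda\delta^{-1}\nu[e^{b\tau}-1]\le C\theta\mu/(A\delta)\le\theta\varphi/2 .$$
If $W>-A$, use Lemma 4(b) with $a=C\delta(1+W_+)$. It bounds the same quantity by $C(1+W_+)^2e^{C\theta W_+}$. So for small fixed $\theta$,
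$$\delta\,\mathcal Ae^{-\theta W}\le C(1+e^W)-c\,e^{-\theta W}.$$

It remains to control the initial value. At time $T_g$,
$$\ell_N\le C\mu+T_g\Phi_N=T_g\big(\sigma_1(0)-\sigma_1(\ell_N)\big)+o(1).$$
The function $\ell-T_g(\sigma_1(0)-\sigma_1(\ell))$ vanishes at zero and is strictly increasing. So $\ell_N(T_g)$ and $\Phi_N(T_g)$ are $o(1)$, uniformly on $\Omega_{T_g}$. For $t\ge t_1$, the last term in (10) is therefore at most $\exp\big((o(1)-c(t_1-T_g))/\delta\big)\le1$. ∎

## 4. The limit processes

**Lemma 9.** For each generator $\mathcal L$ in Theorem 1, the martingale problem on $C_c^\infty(\mathbb R)$ is well posed. Every solution indexed by $s\in\mathbb R$ whose marginals form a tight family is stationary, with standard normal marginals.

*Proof.* Case I is the Ornstein–Uhlenbeck process, for which this is classical. In case II we use the coordinate $v=v(z)$, in which
$$\mathcal Lf(v)=f'(v)+\kappa\int_0^\infty[f(v-y)-f(v)]\,n(v,y)\,dy .$$
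The claimed stationary density becomes $\pi(v)\propto e^{-\kappa(v+\kappa)^2}$. (This form was suggested by the Gaussian stationary velocity in the inert drift model of [BBD]. We use no result from that paper.) In case III, $\pi$ denotes the standard normal law.

*Well-posedness.* The asymptotics of $\Psi$ give
$$n(v,y)\le Cy^{-3/2}(1+y^3)e^{-y(v-y/2)^2/2}.$$
Consequently $\mathcal L$ maps $C_c^\infty$ into $C_0$, and for every $R$,
$$\sup_{v\le R}\int y\,n(v,y)\,dy<\infty,\qquad\sup_{|v|\le R}\int y\,|\partial_vn(v,y)|\,dy<\infty .$$
Consider the equation
$$dV_s=ds-\int y\,\mathbf 1\{u\le\kappa n(V_{s-},y)\}\,\Pi(ds,dy,du),$$
where $\Pi$ is a unit Poisson measure on $(0,\infty)^3$. The second bound gives local existence and pathwise uniqueness, by Picard iteration and Gronwall's inequality in $L^1$. Since $V_s\le V_0+s$, the first bound excludes explosion.

Solutions of the martingale problem are weak solutions of this equation [K], so the problem is well posed. In case III the jump rate is locally bounded and $|z|$ grows at most linearly, so the same conclusion holds. Write $P_u$ for the transition kernel.

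*Invariance.* By Echeverría's theorem [EK, Theorem 4.9.17] and well-posedness, $\pi$ is invariant if $\int\mathcal Lf\,d\pi=0$ for all $f\in C_c^\infty$. In case III this is the identity
$$\mathbb Ef'(\mathcal Z)=\mathbb E[\mathcal Zf(\mathcal Z)]=\mathbb E\big[\mathcal Z_+(f(\mathcal Z)-f(-\mathcal Z))\big].$$

In case II, completing the square gives
$$\pi(v+y)\,n(v+y,y)=\pi(v)\,n(-v-2\kappa,y).$$
Restrict to jumps $y>\varepsilon$, change variables, and let $\varepsilon\downarrow0$. The limit is justified because $n(v,y)-n(v',y)=O(y^{-1/2})$ near zero, locally uniformly in $v,v'$. We obtain
$$\int\mathcal Lf\,d\pi=\int f(v)\Big[2\kappa(v+\kappa)+\kappa\int_0^\infty\big(n(-v-2\kappa,y)-n(v,y)\big)dy\Big]\pi(v)\,dv .$$
By (3), the inner integral equals $-2(v+\kappa)$. So the bracket vanishes.

*Minorization.* We claim that for each $R$ there is $u>0$ such that the measures $P_u(a,\cdot)$, $|a|\le R$, all dominate one nonzero measure.

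In case II, take $u$ small. With jumps larger than $1$ suppressed, the process stays in $[-R-1,R+1]$ until time $u$ with probability at least $1/2$. From this interval, jumps larger than $1$ have bounded total rate. They land in $J=[-R-4,-R-3]$ with rate density bounded below. Conditioning on the first such jump gives
$$P_u(a,\cdot)\ge c\int_0^u\int_JP_{u-s}(a',\cdot)\,da'\,ds .$$

In case III, the position $y$ from which the first jump occurs has density bounded below on $[R+1,2R+2]$. After that jump, the process reaches $0$ at time $2y-a$. So with $u=3R+4$,
$$P_u(a,\cdot)\ge c\int_{3R+2}^{3R+4}P_{u-s}(0,\cdot)\,ds .$$

*Conclusion.* Let $(\rho_s)_{s\in\mathbb R}$ be the marginals of a solution as in the statement, and let $d(s)$ be the total variation distance from $\rho_s$ to $\pi$. Given $\varepsilon>0$, choose $R$ so that $\pi$ and every $\rho_s$ give mass at most $\varepsilon$ to $[-R,R]^c$.

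The positive and negative parts of $\rho_s-\pi$ each have mass at least $d(s)-\varepsilon$ in $[-R,R]$. By minorization, for some $c\in(0,1)$,
$$d(s+u)\le(1-c)\,d(s)+c\varepsilon .$$
Iterating from $-\infty$ gives $d\le\varepsilon$. Hence $\rho_s=\pi$ for all $s$. ∎

## 5. Proof of Theorem 1

Fix $t>T_g$. In this section $\lambda,\varphi,L,h$ are evaluated at $t$ unless another argument is shown. Put $\varsigma=\sqrt{\varphi/(2\lambda)}$. At time $t'=t+hs$, with $|s|\le S$, write $U=U_N(s)=Z(t')/\varsigma$ and define
$$\Gamma_N(dy)=\frac{\mu\lambda(t')}\varphi\,\nu[\tau;\tau/L\in dy].$$
Its limit will be
$$\Gamma^z(dy)=\begin{cases}(\pi y)^{-1/2}e^{-y}\,dy&\text{(I)},\\ \kappa\,y\,n(v(z),y)\,dy&\text{(II)},\\ \text{mass }2z_+^2\text{ at the point }z_+/\sqrt2&\text{(III)}.\end{cases}$$
Call a deterministic sequence of histories in $\Omega_{t'}$ *$z$-regular* if $U\to z$ and $D(t')/\delta\to0$ along it.

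**Lemma 10.** On $\Omega_{t'}$, locally uniformly in $t>T_g$, and for integers $p\ge0$,
$$\int y^p\,\Gamma_N(dy)\le C_p(1+|U|)^{2p+2}. \tag{13}$$
Along $z$-regular sequences, $\Gamma_N\to\Gamma^z$ weakly and with all moments.

*Proof.* In regimes II and III, $L\asymp N\delta$. So (13) follows from Lemma 4(b) with $a=C\delta(1+|U|)$.

In regime I, it follows from Lemma 4(a) if $w\le-r/2$. Otherwise (12) gives $\mu/\delta\le CU$. Lemma 4(b) with $a=C\delta U$ then bounds the integral by $CU^2(U\mu/\delta)^p\le CU^{2p+2}$.

Along a $z$-regular sequence, (8), (9) and Lemma 7 give
$$\varphi_X\to\varphi,\qquad w=-r+\delta\varsigma z/\varphi+o(\delta),\qquad r\sim\mu\lambda/\varphi. \tag{14}$$
We check the regimes in turn.

* **I.** Here $|w|\sim\mu\lambda/\varphi$, and Lemma 5(i) applies with $\Lambda=L$.
* **II.** Here $w/h\to v(z)$ and $\mu\lambda L^2/(\varphi N)\to\kappa$. Lemma 5(ii) applies with $\Lambda=L$.
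* **III, $z>0$.** Lemma 5(iii) applies with $\Lambda=Lz/\sqrt2$, and $\mu\lambda\Lambda^2/(\varphi N)=2z^2$.
* **III, $z\le0$.** Lemma 4(b), with $a=\max(w,N^{-1/3})=o(\delta)$, shows that the total mass tends to zero.

Convergence of moments follows from (13). ∎

**Generator convergence.** Put $\omega=h\varphi/(\varsigma\delta)$ and $j=L/(N\varsigma\delta)$. In the time variable $s$, the drift of $f(U_N)$ is exactly
$$\mathcal L_Nf=\omega\Big[\frac{\mu\lambda(t')}{\varphi\,r(t')}f'(U)+\int\frac{f(U-jy)-f(U)}{jy}\,\Gamma_N(dy)\Big]. \tag{15}$$
The predictable quadratic variation of the martingale part of $U_N$ grows at rate $\omega j\int y\,\Gamma_N(dy)$.

We claim two facts.

1. If $f\in C_c^\infty$ or $f(z)=z$, then $|\mathcal L_Nf|\le C(\Xi+|U|)^C$ on $\Omega_{t'}$.
2. If $f\in C_c^\infty$, then $\mathcal L_Nf\to\mathcal Lf(z)$ along $z$-regular sequences.

In regime II, both $\omega$ and $j$ tend to $\sqrt{2\kappa}$. In regime III, $\omega=1$ and $j=2\sqrt2$. In these regimes both facts follow directly from (15) and Lemmas 7 and 10.

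In regime I, $\omega\asymp\mu/\delta$ and $\omega j=4$, so $j\to0$. Taylor's formula gives
$$\mathcal L_Nf=b_Nf'(U)+2f''(U)\int y\,d\Gamma_N+O\Big(j\int y^2\,d\Gamma_N\Big),$$
where
$$b_N=\frac{h\mu\lambda(t')}{\varsigma\delta}\Big(\frac1r-\nu[\tau]\Big).$$
If $w\le-r/2$, Lemma 4(a) gives
$$b_N=-\frac{h\mu\lambda(t')}{\varsigma\,r|w|}\,x+O(\delta/\mu).$$
This is $O(\Xi+|U|)$ by (9), and it tends to $-z$ along $z$-regular sequences by (14). If $w>-r/2$, then $\omega\le CU$ by (12), so $|b_N|\le C(1+|U|)^3$ by (13). Since $\int y\,d\Gamma^z=1/2$, both facts follow.

**Tightness.** By fact 1, (13) and Proposition 8, the process $U_N$, its drift and its quadratic variation rate are bounded in $L^2$, uniformly in $|s|\le S$. Cauchy–Schwarz and Aldous's stopping time criterion give tightness. A diagonal argument gives subsequential limits indexed by $s\in\mathbb R$.

**Identification.** The variables $U_N(s)$ are tight, and $D^*/\delta\to0$ in probability. So for $f\in C_c^\infty$, fact 2 gives $\mathcal L_Nf-\mathcal Lf(U_N(s))\to0$ in probability for each $s$. Fact 1 and Proposition 8 upgrade this to
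$$\int_{-S}^S\mathbb E\big|\mathcal L_Nf-\mathcal Lf(U_N(s))\big|\,ds\to0 .$$
Since $\mathcal Lf$ is bounded and continuous, every limit solves the martingale problem for $\mathcal L$. By Proposition 8, its marginals have second moments bounded uniformly over $s\in\mathbb R$. Lemma 9 identifies it as the stationary process.

**Fixed times.** Every subsequence of $(\mu_N)$ has a further subsequence in one of the three regimes. This gives (2), and Proposition 8 gives convergence of moments.

Finally, let $t_0<t$ and condition on events in $\mathcal F_{t_0}$ whose probabilities are bounded below. The martingales above remain martingales, and the moment bounds change only by a constant factor. So the limit at time $t$ is unchanged. This proves asymptotic independence, by induction on the number of times. ∎

## 6. Proofs of Theorems 2 and 3

Write $\Gamma_{N,t}$ and $U_{N,t}$ for the objects of Section 5 at $s=0$. Let $H$ be continuous with polynomial growth. Lemma 10 gives
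$$\int H\,d\Gamma_{N,t}-\int H\,d\Gamma^{U_{N,t}}\to0\quad\text{in probability}. \tag{16}$$
By (13) and Proposition 8, every moment of $\int H\,d\Gamma_{N,t}$ is bounded, locally uniformly in $t>T_g$.

**The limit law.** We have $\mathbb E\,\Gamma^{\mathcal Z}=\Gamma_t$. In regimes I and III this is immediate. In regime II, $v(\mathcal Z)$ is normal with mean $-\kappa$ and variance $1/(2\kappa)$. A Gaussian integral gives
$$\mathbb E\exp\Big(-\frac y2\Big(v(\mathcal Z)-\frac y2\Big)^2\Big)=\sqrt{\frac{2\kappa}{2\kappa+y}}\;e^{-\kappa y^2/4-\kappa^2y/2},$$
which yields the stated, integrable, density.

To find its mass, apply $\int\mathcal Lf\,d\pi=0$ to compactly supported $1$-Lipschitz approximations of $f(v)=v$. Dominated convergence gives $\kappa\,\mathbb E\int y\,n(v(\mathcal Z),y)\,dy=1$. So $\Gamma_t$ is a probability measure.

**Proof of Theorem 2(a).** The compensator of the sum is $\int_{t_1}^{t_2}\varphi(t)\chi_N(t)\,dt$, where $\chi_N(t)=\int H(t,y)\,\Gamma_{N,t}(dy)$. The difference between the sum and its compensator has second moment at most
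$$C\int_{t_1}^{t_2}\frac{L_N(t)}N\;\mathbb E\int y\,\Gamma_{N,t}(dy)\,dt\to0 .$$

By (16) and Theorem 1, $\mathbb E\chi_N(t)\to\int H(t,y)\,\Gamma_t(dy)$, and $\operatorname{Cov}(\chi_N(t),\chi_N(t'))\to0$ for $t\ne t'$. These quantities are uniformly bounded. So the compensator converges in $L^2$ to the stated limit.

**Proof of Theorem 2(b).** By Lemma 6(a),
$$\mathbb E[m_p^N(t)\mid\mathcal F_t]=\nu[\tau^p]=\frac\varphi{\lambda\mu}\,L^{p-1}\int y^{p-1}\,d\Gamma_{N,t}.$$
Take expectations and use (16), Theorem 1 and uniform integrability.

**Proof of Theorem 2(c).** We always have
$$\mathbb E[(C_{\max}/L)^2\mid\mathcal F_t]\le\frac{N\nu[\tau]}{L^2}\le\frac{CN}{\mu L^2}\int d\Gamma_{N,t}. \tag{17}$$
In regimes II and III, $N/(\mu L^2)$ is bounded.

Along $z$-regular sequences, Lemma 5 gives the limit of the conditional law of $C_{\max}$, as in the proof of Lemma 10. The exception is regime III with $z\le0$, where (17) tends to zero. Averaging over $U_{N,t}\Rightarrow\mathcal Z$ gives the three limits in law.

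For expectations, it suffices to bound the second moments of the normalized variables. In regimes II and III, (17) does this. In regime I with $w>-r/2$ it does too, because $N/(\mu L^2)\asymp(\mu/\delta)^2\le CU_{N,t}^2$ by (12).

In regime I with $w\le-r/2$, Lemma 4(a) gives, for $y\ge1$,
$$\mathbb P(C_{\max}>yL\mid\mathcal F_t)\le NL^{-2}\,\nu[\tau;\tau>yL]\le CN\mu^3e^{-cy}.$$
This bounds the conditional second moment of $C_{\max}/(L\log(N\mu^3))$. ∎

**Proof of Theorem 3.** Condition on $\mathcal F_t$ and work on $\Omega_t$. Changing one edge changes the number of components of size $k$ by at most two. The edge probabilities sum to $O(N)$. By the Efron–Stein inequality, the conditional variance of $v_k^N(t)$ is $O(1/N)$.

For the conditional mean, sum over trees of blocks with total size $k$. Components with a cycle of blocks contribute $O(1/N)$. Each block of size $i$ contributes a factor $v_i(0)e^{-i\ell_N}/i+O(D)$, and isolation from the other blocks contributes $e^{-tks_1}+O(1/N)$. Since the block sizes sum to $k$,
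$$v_k^N(t)=P_k(t)\,e^{-kJ(\ell_N(t))}+O_{\mathbb P}(N^{-1/2}),\qquad J(\ell)=\ell+t\sigma_1(\ell),$$
where $P_k$ is a polynomial determined by the initial data.

By Theorem 1 and the relation $\Phi_N=\sigma_1(0)-\sigma_1(\ell_N)+O(D)$,
$$\ell_N(t)-\ell_t=(1+o_{\mathbb P}(1))\frac{\Phi_N(t)-\Phi(t)}{\sigma_2(\ell_t)}+O_{\mathbb P}(N^{-1/2})=o_{\mathbb P}(1).$$
Hence the limit of $v_k^N(t)$ is $v_k(t)=P_k(t)e^{-kJ(\ell_t)}$. We have $J'(\ell_t)=0$ and $J''(\ell_t)=\sigma_2(\ell_t)^2/\varphi(t)$, so Taylor's formula gives the expansion.

If $\mu\ll N^{-1/2}$, then $N^{-1/2}=o(\delta^2)$ and $\bar\Phi_N(t)-\Phi(t)=o(\delta)$. The last assertion now follows from (2). ∎
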